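\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\M{{\mathbb M}}
\def\PROB{{\mathbb P}}
\def\EXP{{\mathbb E}}
\def\ex{{\rm e}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\vertk}{\stackrel{{\cal D}}{\longrightarrow}}

\begin{document}

\title{The maximum degree of a random Delaunay graph in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Delaunay graph of $n$ independent random points in $\R^d$, $d\ge2$, and a window near which their density is positive and H\"older continuous. We prove a Poisson limit theorem for the number of vertices of large degree in the window. It follows that, with probability tending to one, the maximum degree is one of two consecutive integers, which depend neither on the density nor on the window. The same holds for the Poisson--Delaunay graph, for which concentration on two values was known only in the plane. The results extend to $\beta$-Delaunay graphs, which solves a problem of Bonnet and Gordon, and to random polytopes in a ball.
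\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent random points in $\R^d$, $d\ge 2$, with common distribution $\mu$ and density $f$. We write $\lambda$ for Lebesgue measure and $S(x,r)$ for the closed Euclidean ball of radius $r$ around $x$. The Voronoi cell of $X_i$ is
\[
\{w\in\R^d:\ \|w-X_i\|\le\|w-X_j\| \mbox{ for each } j\le n\},
\]
and the Delaunay graph joins two points if their cells share a facet. The degree $D_{i,n}$ of $X_i$ is thus the number of facets of its cell. Fix a bounded Borel set $W$ with $\lambda(W)>0$. Our subject is the asymptotic distribution of the maximum degree
\[
\Delta_n:=\max\{D_{i,n}:\ i\le n,\ X_i\in W\},\qquad \max\emptyset:=0 .
\]

Most of the related work replaces the sample by a stationary Poisson process of intensity $n$ and takes $W=[0,1]^d$. In this setting, Bern, Eppstein and Yao \cite{BEY} showed that $\EXP\Delta_n$ is of order $\ln n/\ln\ln n$. Bonnet and Chenavier \cite{BC} found integers $J_n\sim\frac{d-1}{2}\ln n/\ln\ln n$ such that
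\begin{equation}\label{known}
\lim_{n\to\infty}\PROB(J_n\le\Delta_n\le J_n+l_d)=1,
\end{equation}
where $l_2=1$ and $l_d=\lfloor (d+3)/2\rfloor$ for $d\ge3$. Bonnet and Gordon \cite{BG} studied the $\beta$-Delaunay graphs of Gusakova, Kabluchko and Th\"ale \cite{GKT}. They also obtained two values in the plane and finitely many values in higher dimensions, and they posed concentration on two values for $d\ge3$ as an open problem. The obstacle they point out is already present in the classical model: the proof in \cite{BC} excludes clusters of five vertices of large degree by means of planarity.

We show that (\ref{known}) holds with $l_d=1$ for every $d$, in both models. In fact we exclude clusters of \emph{two} vertices of large degree. This yields a Poisson limit theorem, which to our knowledge is new even for $d=2$. The approach is the one that Gy\"orfi, Henze and Walk \cite{GHW} used for large nearest neighbor balls. They measure empty regions by their probability content, compute the factorial moments of the number of exceedances, and remove clustered exceedances by an estimate for a single overlapping pair. For degrees, the pair estimate is the main difficulty, because two vertices can have almost all of their neighbors in common.

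Section \ref{sec2} treats a sample of fixed size. Theorem \ref{pair} is the pair estimate, and Theorem \ref{main} gives the Poisson limit and the concentration on two values. Theorem \ref{general} in Section \ref{sec3} extends both to Poisson processes and weighted points, and Corollary \ref{poly} applies it to random polytopes. Section \ref{sec4} contains the proofs. In Section \ref{sec5} we explain why the pair estimate cannot be as strong as the one in \cite{GHW}.

The upshot is that, in every dimension, the maximum degree behaves as if the degrees were independent.

\section{The maximum degree}\label{sec2}

Let $\eta$ be a stationary Poisson process of intensity one in $\R^d$, let $D$ be the degree of the origin in the Delaunay graph of $\eta\cup\{0\}$, and put
\[
q_k:=\PROB(D\ge k),\qquad b:=\frac{2}{d-1}.
\]
By results of Bonnet, Calka and Reitzner \cite{BCR} (see also \cite{BC}), there are constants $c,C>0$ such that, for large $k$,
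\begin{equation}\label{bcr}
(ck^{-b})^k\le q_k\le (Ck^{-b})^k,\qquad q_{k+1}\le Ck^{-b}q_k .
\end{equation}
The first theorem says that a vertex of large degree is unlikely to have another one nearby.

\begin{theorem}\label{pair}
Let $E_k$ be the event that some point of $\eta\cap S(0,k^3)$ has degree at least $k$ in the Delaunay graph of $\eta\cup\{0\}$. For all sufficiently large $k$,
\begin{equation}\label{pairbound}
\PROB(E_k\mid D\ge k)\le \ex^{-\sqrt k}.
\end{equation}
\end{theorem}

Let $N_{n,k}$ be the number of $i\le n$ with $X_i\in W$ and $D_{i,n}\ge k$. For $k\ge1$, the events $\{N_{n,k}=0\}$ and $\{\Delta_n<k\}$ coincide. Put
\[
\nu_{n,k}:=n\mu(W)q_k,\qquad k_n:=\max\{k:\ n^2q_kq_{k+1}\ge1\}.
\]

\begin{theorem}\label{main}
Suppose that $f$ is positive and H\"older continuous on a neighborhood of the closure of $W$. If $k=k(n)$ satisfies $\nu_{n,k}\to\nu\in[0,\infty)$, then
\begin{equation}\label{poisson}
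N_{n,k}\vertk {\rm Po}(\nu).
\end{equation}
Moreover,
\begin{equation}\label{unif}
\lim_{n\to\infty}\ \sup_{k\ge1}\big|\PROB(\Delta_n<k)-\exp(-\nu_{n,k})\big|=0
\end{equation}
and
\begin{equation}\label{two}
\lim_{n\to\infty}\PROB\big(\Delta_n\in\{k_n,k_n+1\}\big)=1,
\end{equation}
where $k_n\sim\frac{d-1}{2}\ln n/\ln\ln n$.
\end{theorem}

\begin{remark}
The integer $k_n$ depends only on $n$ and $d$. Two values cannot be reduced to one. Indeed, along the sequence $n=\lceil 1/q_k\rceil$, (\ref{bcr}) and (\ref{unif}) give
\[
\PROB(\Delta_n=k-1)\to\ex^{-\mu(W)},\qquad \PROB(\Delta_n=k)\to1-\ex^{-\mu(W)} .
\]
\end{remark}

\section{The maximum degree for Poisson processes and weighted points}\label{sec3}

Identify $\R^d$ with the boundary of the half space $\HH:=\R^d\times[0,\infty)$, and write $x=(v_x,t_x)$ for $x\in\HH$. Balls are now taken in $\HH$. The cell of $x$ with respect to a locally finite set $\xi\subset\HH$ is
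\[
V(x,\xi):=\{w\in\R^d:\ \|w-x\|\le\|w-y\|\mbox{ for each }y\in\xi\}.
\]
The degree of $x$ is the number of facets of this cell, and it is zero if the cell has no interior points.

Fix $a\ge0$. Let $Q$ be the measure on $[0,\infty)$ with $Q([0,t])=t^a$ for $t>0$, and put
\[
\Lambda:=\lambda\otimes Q,\qquad m:=d+a .
\]
The measure $\Lambda$ is homogeneous of degree $m$. From now on, $\eta$ is a Poisson process with intensity measure $\Lambda$. If $a=0$, then $Q$ is the unit mass at $0$, and we are in the setting of Section \ref{sec2}. If $a=2\beta+2>0$, the weights $h=t^2$ have intensity proportional to $h^\beta$, and the degrees are those of the $\beta$-Delaunay graph \cite{BG,GKT}.

The typical point is described by the measure $\M:=Q\otimes\PROB$ on pairs $(t,\eta)$. Let $D$ be the degree of $x=(0,t)$ with respect to $\eta$, and put $q_k:=\M(D\ge k)$. This is the mean number of vertices of degree at least $k$ per unit volume. Let $E_k$ be the event that some point of $\eta\cap S(0,k^3)$ has degree at least $k$ with respect to $\eta\cup\{x\}$.

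\begin{theorem}\label{general}
Let $d\ge2$ and $a\ge0$.

{\rm (a)} For all sufficiently large $k$, we have $\M(E_k\cap\{D\ge k\})\le\ex^{-\sqrt k}q_k$. If $a>0$, the factor $\ex^{-\sqrt k}$ may be replaced by $k^{-ck}$ for some $c>0$.

{\rm (b)} Let $\mu=f\Lambda$ be locally finite, where $f$ is positive and H\"older continuous on a neighborhood in $\HH$ of the closure of $W$. Let $\xi_n$ be a Poisson process with intensity measure $n\mu$ or, if $\mu(\HH)=1$, a sample of size $n$ from $\mu$. Define $N_{n,k}$ and $\Delta_n$ by means of the points $x\in\xi_n$ with $v_x\in W$, and put
\[
\nu_{n,k}:=n^{d/m}q_k\int_Wf(v,0)^{d/m}\,{\rm d}v,\qquad
k_n:=\max\{k:\ n^{2d/m}q_kq_{k+1}\ge1\}.
\]
Then (\ref{poisson}), (\ref{unif}) and (\ref{two}) hold, and $k_n\sim\frac{d(d-1)}{2m}\ln n/\ln\ln n$.
\end{theorem}

In the Poisson case, $n$ need not be an integer. Taking $f\equiv1$ and $W=[0,1]^d$ and rescaling, we obtain the stationary models of \cite{BC} and \cite{BG} in a cube of volume $n^{d/m}$.

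\begin{corollary}\label{poly}
Let $\Pi_n$ be the convex hull of $n$ independent points of $\R^{d+1}$ that are uniform on the unit sphere (put $a=0$) or have a density proportional to $(1-\|z\|^2)^{\beta}$, $\beta>-1$, on the unit ball (put $a=2\beta+2$). Let $\Delta_n^*$ be the largest number of edges at a vertex of $\Pi_n$. Then (\ref{unif}) and (\ref{two}) hold for $\Delta_n^*$. Here $k_n$ and $\nu_{n,k}$ are as in Theorem \ref{general}, with $W=\R^d$ and with $f$ the $\Lambda$-probability density proportional to $(1+\|x\|^2)^{-m}$.
\end{corollary}

\section{Proofs}\label{sec4}

Theorems \ref{pair} and \ref{main} are contained in the case $a=0$ of Theorem \ref{general}. The letters $c,C$ denote positive constants that may change from line to line. Until the proof of part (b), they depend only on $d$ and $a$. We always take $k$ sufficiently large.

Let $x=(0,t)$. To a point $y\in\HH$ with $v_y\ne0$ we attach the coordinates
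\[
r_y:=\|v_y\|,\qquad u_y:=\frac{v_y}{r_y},\qquad s_y:=\frac{r_y^2+t_y^2-t^2}{2r_y}.
\]
For $w\in\R^d$, the inequality $\|w-x\|\le\|w-y\|$ reads $\la w,u_y\ra\le s_y$. We call $y$ a \emph{neighbor} of $x$ if this constraint defines a facet of the cell of $x$. Almost surely, different points give different hyperplanes. With ${\rm d}u$ denoting surface measure on the unit sphere of $\R^d$, we have
\begin{equation}\label{coord}
\Lambda({\rm d}y)=
\begin{cases}
a\,r^d(t^2+2rs-r^2)^{a/2-1}\,{\rm d}r\,{\rm d}s\,{\rm d}u, & a>0,\\
2^ds^{d-1}\,{\rm d}s\,{\rm d}u,\quad r=2s>0, & a=0,
\end{cases}
\end{equation}
where the first line is restricted to $t^2+2rs-r^2>0$. This quadratic equals $(r_+-r)(r-r_-)$ with $r_-\le0\le r_+$, so it is at least $(r_+-r)r$ on $[0,r_+]$. Put $a':=\min\{1,a/2\}$. For $a>0$, $t\le1$, $|s|\le3$ and each interval $J$, it follows that
\begin{equation}\label{radial}
\int_{J\cap[0,r_+]}r^d(t^2+2rs-r^2)^{a/2-1}\,{\rm d}r\le C|J|^{a'}.
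\end{equation}
For every $a\ge0$, the image of $\Lambda$ under $y\mapsto(u_y,s_y)$ has the form ${\rm d}u\,{\rm d}G(s)$, where $G=G_t$ is absolutely continuous, $G(-\infty)=0$, and
\begin{equation}\label{G}
G'(s)\le C\max\{t,|s|\}^{m-1},\qquad G'(s)\ge cs^{m-1}\ \mbox{ if } s\ge t .
\end{equation}
For $a=0$ this is clear. For $a>0$, the upper bound follows from (\ref{radial}) by scaling, and the lower bound by integrating (\ref{coord}) over $s/2\le r\le s$.

Let $V\subset\R^d$ be nonempty and compact, with support function $h_V(u):=\max_{w\in V}\la w,u\ra$. Its \emph{flower} is
\[
F(V):=\{y\in\HH:\ \|w-y\|<\|w-x\|\mbox{ for some }w\in V\}.
\]
Up to a null set, $F(V)=\{y: s_y<h_V(u_y)\}$. Put $\rho:=\sup_{w\in V}\|w-x\|$. The flower contains an open ball of radius $\rho$ centered in $\R^d$, and it lies in $S(0,2\rho)$. Thus
\begin{equation}\label{flower}
c\rho^m\le\Lambda(F(V))=\int G(h_V(u))\,{\rm d}u\le C\rho^m .
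\end{equation}
If $V$ is the cell of $x$, we call $\rho$ the \emph{radius} of $x$. An empty cell has radius $0$, and a nonempty one has $\rho\ge t$. By translation, all these notions apply to arbitrary $x\in\HH$.

Let $p_k:=\M(D=k)$, and let ${\cal Y}_k$ be the set of $(t,y_1,\ldots,y_k)$ for which $V=V(x,\{y_1,\ldots,y_k\})$ is a $d$-dimensional polytope with $k$ facets. Cells are almost surely bounded, by Lemma \ref{tail}(i) below. Adding $\eta$ leaves $V$ unchanged exactly if $\eta$ avoids $F(V)$. The multivariate Mecke formula \cite[Theorem 4.4]{LP} therefore gives
\begin{equation}\label{mecke}
p_k=\frac1{k!}\int_{{\cal Y}_k}\ex^{-\Lambda(F(V))}\,{\rm d}(Q\otimes\Lambda^k),\qquad k\ge1.
\end{equation}
The same formula shows that, given $t$ and the neighbors of $x$, the remaining points of $\eta$ form a Poisson process with intensity measure $\Lambda$ on $\HH\setminus F(V)$.

Estimates like the following are known from \cite{BCR} and \cite{BG}. We include a proof that covers all $a\ge0$. The idea of removing a facet in part (iii) is from \cite{BCR}.

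\begin{lemma}\label{tail}
{\rm (i)} $\M(\rho>R)\le C\exp(-cR^m)$ for $R\ge1$. In particular, $q_1<\infty$.

{\rm (ii)} $q_k\ge(ck^{-b})^k$.

{\rm (iii)} $q_{k+1}\le Ck^{-1/d}q_k$.
\end{lemma}

\pf{Proof}
(i) Suppose the cell contains a point $w$ with $R<\|w-x\|\le2R$. Then $t\le2R$, $\|w\|\le2R$, and $S(w,R)$ contains no point of $\eta$. So one of $C$ fixed balls of radius $R/2$ centered in $\R^d$ is empty. This has $\M$-measure at most $CR^a\exp(-cR^m)$. Now sum over $R,2R,4R,\ldots$. Finally, $q_1\le Q([0,1])+\M(\rho>1)$.

(ii) Let $t\le1$ and $R:=k^{1/m}$. For $\theta:=ck^{-1/(d-1)}$ with small $c$, there are $k$ spherical caps of angular radius $\theta$ at mutual angular distances at least $2\theta$. Let $B_i$ be the set of $y$ with $u_y$ in the $i$th cap and $R\le s_y\le(1+\theta^2)R$. By (\ref{G}) and (\ref{flower}),
\[
\Lambda(B_i)\ge c\theta^{d+1}k\ge ck^{-b},\qquad \Lambda\{y:s_y\le2R\}\le Ck .
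\]
So, with probability at least $(ck^{-b})^k$, each $B_i$ contains exactly one point of $\eta$ and all other points have $s_y>2R$. On this event, if $y$ is one of the $k$ points, then $s_yu_y$ satisfies all other constraints strictly, because $(1+\theta^2)\cos2\theta<1$. Hence $y$ is a neighbor.

(iii) It suffices to prove $p_k\le Ck^{-1/d}p_{k-1}$. The set ${\cal Y}_k$ is invariant under dilations, $Q\otimes\Lambda^k$ is homogeneous of degree $a+mk$, and $\Lambda(F(V))$ is homogeneous of degree $m$. By (\ref{mecke}), the law of $\Lambda(F(V))$ given $D=k$ is thus the Gamma distribution with shape $k+a/m$ and scale one (cf.\ \cite{MZ}). By Markov's inequality, configurations with $\Lambda(F(V))\le4k$ contribute at least $p_k/2$ to (\ref{mecke}). Consider such a configuration. By (\ref{flower}) we have $t\le R$ and $V\subset[-R,R]^d$, where now $R:=Ck^{1/m}$.

Let $V_i$ be the cell obtained by omitting $y_i$. By linear programming duality and Carath\'eodory's theorem, each inequality $\la w,u\ra\le h_V(u)$ follows from at most $d$ of the $k$ constraints. This has two consequences. First, $V_i\subset[-R,R]^d$ for all but at most $2d^2$ indices $i$, and for these $i$ the flower $F(V_i)$ lies in a fixed ball of measure $Ck$. Second, almost every point of $\HH$ belongs to at most $d$ of the sets $F(V_i)\setminus F(V)$. So there is a constant $C_1$ such that at least $k/2$ indices satisfy
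\begin{equation}\label{removable}
V_i\subset[-R,R]^d,\qquad \Lambda(F(V_i)\setminus F(V))\le C_1 .
\end{equation}

Suppose (\ref{removable}) holds for $i=k$, and write $y=y_k$. Then $(t,y_1,\ldots,y_{k-1})\in{\cal Y}_{k-1}$ and $s_y<h_{V_k}(u_y)$. The function $g:=G\circ h_{V_k}-G\circ h_V$ on the unit sphere is nonnegative, and its integral is at most $C_1$. By (\ref{G}), both $g$ and its Lipschitz constant are at most $Ck$. Hence $g(u)(g(u)/k)^{d-1}\le C$ for every $u$. Since $h_V(u_y)=s_y$, we obtain
\begin{equation}\label{pit}
0\le G(h_{V_k}(u_y))-G(s_y)\le Ck^{1-1/d}.
\end{equation}
By the probability integral transform, $G$ maps ${\rm d}G$ to Lebesgue measure on $(0,\infty)$. For fixed $t,y_1,\ldots,y_{k-1}$, the points $y$ satisfying (\ref{pit}) therefore have $\Lambda$-measure at most $Ck^{1-1/d}$. Symmetry in $y_1,\ldots,y_k$ and (\ref{mecke}) now yield
\[
\frac{p_k}{2}\le\frac{2}{k!}\;\ex^{C_1}\,Ck^{1-1/d}\,(k-1)!\,p_{k-1}.
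\]
\qed

The next two lemmas are deterministic. Put $c_0:=a'$ if $a>0$ and $c_0:=1$ if $a=0$, and let
\[
\eps:=\Big(\frac{\ln k}{k}\Big)^{b},\qquad \delta:=k^{-c_0/(22d^2)} .
\]
Let ${\cal P}$ be the family of nonempty subsets of $k^{-3}{\mathbb Z}^d\cap S(0,2)$ with at most $C_0k/\ln k$ elements, where $C_0$ is a large constant. Then $|{\cal P}|\le\ex^{Ck}$. For $x=(0,t)$ with $t\le1$, $P\in{\cal P}$ and $0<\tau\le1$, define the \emph{shell}
\[
B(P,\tau):=\{y\in\HH:\ |s_y-h_P(u_y)|\le\tau\}.
\]
By (\ref{coord}) and (\ref{radial}), for each set $U$ of directions with surface measure $|U|$ and each interval $J$,
\begin{equation}\label{shell}
\Lambda(B(P,\tau))\le C\tau,\qquad
\Lambda\{y\in B(P,\tau):u_y\in U,\ r_y\in J\}\le C\tau|U||J|^{a'} .
\end{equation}
Part (i) of the following lemma is Dudley's approximation argument \cite{Du}. Part (ii) is an anisotropic variant of it.

\begin{lemma}\label{net}
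Suppose that the cell of $x=(0,t)$ has interior points and that the radius of $x$ is at most $1$.

{\rm (i)} There is $P\in{\cal P}$ such that $B(P,2\eps)$ contains all neighbors of $x$.

{\rm (ii)} Let $L\subset\R^d$ be a hyperplane with unit normal $e$. There is $P\in{\cal P}$ such that $B(P,2\eps\delta^b)$ contains all neighbors $y$ with $\|u_y-\la u_y,e\ra e\|>\delta$ whose facet has a point within distance $\delta^4$ of $L$.
\end{lemma}

\pf{Proof}
For each neighbor $y$ in question choose $w_y$ in its facet, in case (ii) within distance $\delta^4$ of $L$. Let $A$ be the identity in case (i). In case (ii), let $A$ multiply the $e$-component by $\delta^{-2}$ and fix $e^\perp$. Put
\[
\hat u_y:=A^{-1}u_y/\|A^{-1}u_y\|,\qquad z_y:=Aw_y+\hat u_y .
\]
For two such neighbors $y,y'$ we have $\la w_{y'},u_y\ra\le s_y=\la w_y,u_y\ra$, and so
\begin{equation}\label{support}
\la A(w_y-w_{y'}),\hat u_y\ra\ge0,\qquad \la z_y-z_{y'},\hat u_y\ra\ge0 .
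\end{equation}
Using $\|A^{-1}u_y\|\le1$, and (\ref{support}) with $y$ and $y'$ interchanged, we get
\begin{equation}\label{quad}
0\le s_y-\la w_{y'},u_y\ra\le\la A(w_y-w_{y'}),\hat u_y-\hat u_{y'}\ra\le\|z_y-z_{y'}\|^2 .
\end{equation}

Use orthonormal coordinates, with $e$ as the last basis vector in case (ii). The points $z_y$ lie in a box with sides at most $4$. In case (ii) we have $|\la\hat u_y,e\ra|\le\delta$, so the last side is at most $4\delta$. Each $\hat u_y$ has a coordinate of modulus at least $d^{-1/2}$, and in case (ii) it is not the last one. Sort the neighbors according to such a coordinate and its sign. Within one class, (\ref{support}) shows that deleting this coordinate shrinks the distances $\|z_y-z_{y'}\|$ by at most a constant factor.

Consequently, for $\tau\le\delta$, a maximal $\tau$-separated subset of $\{z_y\}$ has at most $C\tau^{1-d}$ elements in case (i), and at most $C\delta\tau^{1-d}$ elements in case (ii). Take $\tau^2=\eps$ and $\tau^2=\eps\delta^b$, respectively. Both bounds become $Ck/\ln k$. Let $P$ consist of the corresponding points $w_{y'}$, rounded to the grid. By (\ref{quad}), $|s_y-h_P(u_y)|\le\tau^2+\sqrt d\,k^{-3}\le2\tau^2$.
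\qed

The next lemma is a quantitative form of the classical argument that puts the points where a monotone operator is multivalued on Lipschitz surfaces \cite{Za}.

\begin{lemma}\label{cubes}
Let $j\in\{1,2\}$, $\theta,\gamma\in(0,1]$ and $Y\subset\xi\cap S(0,2)$. Suppose that, for each $y\in Y$, the set $V(y,\xi)\cap S(0,3)$ contains points $w_0(y),\ldots,w_j(y)$ with
\begin{equation}\label{indep}
\Big\|\sum_{i=1}^j\alpha_i\big(w_i(y)-w_0(y)\big)\Big\|\ge\theta\quad\mbox{for each unit vector }\alpha\in\R^j .
\end{equation}
Then $\{v_y:y\in Y\}$ meets at most $C\theta^{-3d}\gamma^{j-d}$ cubes of the grid of mesh $\gamma$.
\end{lemma}

\pf{Proof}
Partition $\R^d\cap S(0,3)$ into at most $C\theta^{-d}$ sets of diameter at most $\theta/10$. Sort $Y$ into at most $C\theta^{-3d}$ classes according to the sets that contain $w_0(y),\ldots,w_j(y)$. Fix a class, and let $w_0^*,\ldots,w_j^*$ be the points of one of its members.

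For $y,y'$ in the class put $z:=v_y-v_{y'}$. The definition of the cells gives $\la w_i(y)-w_l(y'),z\ra\ge0$ for all $i,l$. Hence $|\la w_i^*-w_0^*,z\ra|\le\theta\|z\|/5$. By (\ref{indep}), the projection of $z$ onto the span of the vectors $w_i^*-w_0^*$ has length at most $\|z\|/2$. So the points $v_y$ of the class lie on the graph of a $1$-Lipschitz map over a bounded subset of a space of dimension $d-j$. Such a graph meets at most $C\gamma^{j-d}$ cubes.
\qed

\pf{Proof of Theorem \ref{general}(a)}
Put $K:=k\ln^2k$ and $R:=K^{1/m}$. By Lemma \ref{tail}(i) and the Mecke formula, the part of $\{D\ge k\}$ on which $x$ or some point of $\eta\cap S(0,k^3)$ has radius greater than $R$ has measure at most $k^C\ex^{-cK}$. By Lemma \ref{tail}(ii) this is less than $k^{-k}q_k$, and we discard this part. From now on we measure lengths in units of $R$. Then $\eta$ has intensity measure $K\Lambda$, and all relevant radii are at most $1$.

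For Borel sets $B$ and $B'$, the probability that $\eta$ has $i$ points in $B$ and $i'$ further points in $B'$ is at most
\begin{equation}\label{count}
\frac{(K\Lambda(B))^i}{i!}\cdot\frac{(K\Lambda(B'))^{i'}}{i'!}.
\end{equation}
With Lemma \ref{net}(i), this gives $q_k\le C\ex^{-cK}+R^a\ex^{Ck}(CK\eps)^k/k!$. In view of Lemma \ref{tail}(ii), we record for later use that
\begin{equation}\label{logq}
\ln q_k\sim-bk\ln k .
\end{equation}

Suppose that $x$ and $x'\in\eta$ both have degree at least $k$. In Cases 1 and 2 below we use the Mecke formula to regard $t$ and $x'$ as fixed. Integrating over them costs only a factor $k^C$. By Lemma \ref{net}(i), the neighbors of $x$ other than $x'$, of which there are at least $k-1$, lie in one of the shells $B=B(P,2\eps)$.

\medskip\noindent
\emph{Case 1: $x$ and $x'$ have fewer than $k/2$ common neighbors.}
Then at least $\lceil k/4\rceil$ further points of $\eta$ lie in one of the corresponding shells $B'$ of $x'$. There are at most $\ex^{Ck}$ pairs $(B,B')$. By (\ref{shell}) and (\ref{count}), this case has probability at most $k^{-5bk/4+o(k)}$.

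\medskip
In the other cases there are at least $k/2$ common neighbors. For each of them, say $y$, choose points $w$ and $w'$ in the facets that $y$ defines in the cells of $x$ and $x'$, respectively. Both points belong to the cell of $y$. Moreover $\|w-y\|\le1$, $\|w'-y\|\le1$ and $\|y\|\le2$. Put $e:=v_{x'}/\|v_{x'}\|$ and $\theta:=\delta^7$. We assign to $y$ the first of the following types that applies.
\begin{itemize}
\item[(T1)] $r_y\le\delta$ or $\|u_y-\la u_y,e\ra e\|\le\delta$.
\item[(T2)] $\|w-w'\|\le\delta^4$.
\item[(T3)] Either $a>0$, or $\|\alpha(w-y)+\alpha'(w'-y)\|\ge\theta$ whenever $\alpha^2+\alpha'^2=1$.
\item[(T4)] None of the above. This requires $a=0$.
\end{itemize}

\noindent
\emph{Case 2: no common neighbor has type (T4).}
Then $i':=\lceil k/6\rceil$ common neighbors have the same type. We claim that they lie in a set $B'$ with
\begin{equation}\label{thin}
\Lambda(B')\le C\eps\delta^{c},
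\end{equation}
taken from a family of at most $\ex^{Ck}$ sets that depends only on $x$ and $x'$.

For type (T1), let $B'$ be the part of $B$ on which (T1) holds. The directions in (T1) have surface measure at most $C\delta^{d-1}$. So (\ref{thin}) follows from (\ref{shell}), except for the part $r_y\le\delta$ when $a=0$. On that part the density in (\ref{coord}) is at most $2\delta^{d-1}$.

For type (T2), let $L$ be the hyperplane of points of $\R^d$ equidistant from $x$ and $x'$. Its normal is $e$, and it meets the segment $[w,w']$. So $w$ is within distance $\delta^4$ of $L$, and Lemma \ref{net}(ii) provides $B'$.

For type (T3), apply Lemma \ref{cubes} with $\gamma:=k^{-1/d}$. If $a>0$, use $j=1$ and the points $w,w'$. If $a=0$, use $j=2$ and the points $y,w,w'$. Let $B'$ be the set of $z\in B$ for which $v_z$ lies in one of the resulting cubes. Only $Ck$ cubes meet $S(0,2)$, so there are at most $\ex^{Ck}$ possible sets $B'$. Each of the resulting cubes contains a point of norm greater than $\delta$, so its directions have surface measure at most $C(\gamma/\delta)^{d-1}$. Since $j-1+a'=c_0$ and $\gamma^{c_0}=\delta^{22d}$, (\ref{shell}) gives
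\[
\Lambda(B')\le C\theta^{-3d}\gamma^{j-d}\cdot\eps\,(\gamma/\delta)^{d-1}\gamma^{a'}
=C\eps\,\delta^{1-22d}\gamma^{c_0}=C\eps\delta .
\]
This proves the claim. By (\ref{count}) with $i=k-1-i'$, Case 2 has probability at most
\[
\ex^{Ck}(\eps\ln^2k)^{k-1}\delta^{ck/6}\le k^{-(b+c)k}.
\]

By Lemma \ref{tail}(ii), Cases 1 and 2 together contribute at most $k^{-ck}q_k$. This completes the proof for $a>0$.

\medskip\noindent
\emph{Case 3: $a=0$, and some common neighbor $y$ has type (T4).}
We show that there is an empty ball of radius $\delta^8$ outside the flower of $x=0$. Put $g:=w-y$ and $g':=w'-y$, and write $y=ru$ with $\|u\|=1$. Since $y$ is not of type (T1), we have $\|x-y\|=r>\delta$ and $\|x'-y\|>\delta^2$. The choice of $w$ and $w'$ gives
\begin{equation}\label{four}
2\la g',x-y\ra\le\|x-y\|^2=2\la g,x-y\ra,
\end{equation}
\begin{equation}\label{four2}
2\la g,x'-y\ra\le\|x'-y\|^2=2\la g',x'-y\ra .
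\end{equation}
Since $y$ is not of type (T3), there is a unit vector $(\alpha,\alpha')$ with $\|\alpha g+\alpha'g'\|<\theta$.

Assume that $\alpha\alpha'\le0$. If $|\alpha|\le|\alpha'|$, then $\|g'-\tau g\|\le\sqrt2\,\theta$ for some $\tau\in[0,1]$, and (\ref{four2}) yields $1-\tau\le3\theta/\delta^2$. Hence
\[
\|w-w'\|=\|g-g'\|\le3\delta^5+2\delta^7<\delta^4 .
\]
If $|\alpha|>|\alpha'|$, the same bound follows from (\ref{four}). This is impossible, as $y$ is not of type (T2).

We may thus take $\alpha,\alpha'>0$. From $\alpha\ge\alpha\|g\|\ge\alpha'\|g'\|-\theta$ and $\|g'\|\ge\delta^2/2$ we get $\alpha\ge\delta^2/4$. By (\ref{four}), $\la g,u\ra=-r/2$. Therefore $\alpha'\la g',u\ra\ge\alpha r/2-\theta\ge\delta^3/16$, and so
\[
\la g',u\ra\ge\delta^3/16 .
\]
Consider the ball $S^*:=S(y+\delta^4u,\delta^8)\subset S(0,3)$. For $z\in S^*$,
\[
\|z-y\|^2\le4\delta^8<\delta^7/8-2\delta^8\le2\la z-y,g'\ra .
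\]
This means that $\|z-w'\|<\|y-w'\|$. Since $w'$ is in the cell of $y$, the ball $S^*$ contains no point of $\eta$. On the other hand, each point $\bar w$ of the cell $V$ of $x$ satisfies $\|\bar w\|\le1$ and $2\la\bar w,u\ra\le r$. For $z\in S^*$ it follows that
\[
\|z\|^2-2\la z,\bar w\ra\ge(r+\delta^4)\delta^4-8\delta^8>0 .
\]
So $S^*$ is disjoint from $F(V)$.

Consequently, some cube of the grid of mesh $\delta^8/\sqrt d$ lies in $S(0,3)\setminus F(V)$ and contains no point of $\eta$. This event makes no reference to $x'$. Given the neighbors of $x$, the other points form a Poisson process outside $F(V)$, so its conditional probability is at most
\[
C\delta^{-8d}\exp(-cK\delta^{8d})\le\ex^{-2\sqrt k}.
\]
Here we used $\delta^{8d}\ge k^{-2/11}$. Thus Case 3 contributes at most $\ex^{-2\sqrt k}q_k$.
\qed

\pf{Proof of Theorem \ref{general}(b)}
Constants may now depend on $f$, $W$ and the order $j$ of the moment considered. Put $\ell:=(\ln^2n/n)^{1/m}$, and call a quantity \emph{negligible} if it is ${\rm O}(\exp(-c\ln^2n))$.

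We first localize the degrees. Say that $v\in\R^d$ is \emph{guarded} by $\xi$ if $S(w,\ell)$ meets $\xi$ for each $w\in\R^d$ with $\|w-v\|\le2\ell$. Let $v_x$ be guarded and $w\in V(x,\xi)$. If $\|w-v_x\|\ge2\ell$, take the point of the segment $[v_x,w]$ at distance $2\ell$ from $v_x$. A point of $\xi$ within distance $\ell$ of it is closer to $w$ than $x$ is, a contradiction. So $\|w-v_x\|<2\ell$, and hence $\|w-x\|\le\ell$. This argument uses only $\xi\cap S(v_x,3\ell)$, and points outside this ball do not affect a cell of radius at most $\ell$. Thus the cell of $x$ has radius at most $\ell$, is empty if $t_x>\ell$, and is determined by $\xi\cap S(v_x,3\ell)$.

Call $x\in\xi_n$ \emph{marked} if $v_x\in W$, $v_x$ is guarded, and $x$ has degree at least $k$. Let $N$ be the number of marked points. A covering by ${\rm O}(\ell^{-d})$ balls of radius $\ell/2$ shows that all points of $W$ are guarded, except with negligible probability. So $\PROB(N\ne N_{n,k})$ is negligible. We shall prove that, for each $j\ge1$ and uniformly in $k\ge\sqrt{\ln n}$,
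\begin{equation}\label{moments}
\EXP\big[N(N-1)\cdots(N-j+1)\big]=\nu_{n,k}^j+{\rm o}\big(1+\nu_{n,k}^j\big).
\end{equation}

We need a local comparison with stationary processes. Fix $i\ge1$ and $A\ge1$. Let $v_1,\ldots,v_i\in W$ be such that the balls $B_l:=S(v_l,A\ell)$ are disjoint, and let $B$ be their union. As reference law, take independent Poisson processes with intensity measures $nf(v_l,0)\Lambda$ on the balls $B_l$. The restriction to $B$ of a sample of size $n-i$ has, at a configuration $\zeta$ with $h$ points, the density
\[
\frac{(n-i)!}{(n-i-h)!\,n^h}\,(1-\mu(B))^{n-i-h}
\prod_{l=1}^i\Big(\ex^{nf(v_l,0)\Lambda(B_l)}\prod_{y\in\zeta\cap B_l}\frac{f(y)}{f(v_l,0)}\Big).
\]
For the Poisson process $\xi_n$, the factors in front of the product over $l$ are replaced by $\ex^{-n\mu(B)}$. We have $n\mu(B)={\rm O}(\ln^2n)$ and $f(y)/f(v_l,0)=1+{\rm O}(n^{-c})$ on $B_l$. So the density is $1+{\rm o}(1)$, uniformly for $h\le\ln^3n$. Larger values of $h$ have negligible probability under each of these laws. Hence the probability of any event determined by the points in $B$ equals its reference probability, up to a factor $1+{\rm o}(1)$ and a negligible error.

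The left hand side of (\ref{moments}) is the mean number of $j$-tuples $(x_1,\ldots,x_j)$ of distinct marked points. Write $x_l=(v_l,t_l)$. By exchangeability, or by the Mecke formula, this mean is
\[
(1+{\rm o}(1))\,n^j\int_{(W\times[0,\ell])^j}
\PROB\big(\mbox{all $x_l$ are marked in }\xi'\cup\{x_1,\ldots,x_j\}\big)\,{\rm d}\mu^j ,
\]
where $\xi'$ is a sample of size $n-j$ or a copy of the Poisson process.

Consider first the tuples with $\|v_l-v_{l'}\|>6\ell$ for all $l\ne l'$. We apply the comparison with $A=3$, and the reference probability factorizes. Integrate the $l$th factor with respect to $nf(v_l,t_l)\,Q({\rm d}t_l)$. By scaling, the result is
\[
(1+{\rm o}(1))\,(nf(v_l,0))^{d/m}q_k
\]
up to a negligible error. The error accounts for the requirements that $v_l$ be guarded and that $t_l\le\ell$, the latter by Lemma \ref{tail}(i). The excluded tuples $(v_1,\ldots,v_j)$ form a subset of $W^j$ of volume ${\rm o}(1)$. So the separated tuples contribute $(1+{\rm o}(1))\nu_{n,k}^j+{\rm o}(1)$.

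Now consider a tuple of marked points with, say, $\|v_1-v_2\|\le6\ell$. Choose a maximal subfamily that contains $x_1$ and whose projections are more than $18\ell$ apart. It has $i<j$ members, and every other point of the tuple lies in $S(v_l,19\ell)$ for some member $x_l$. The event that some ball $S(v,19\ell)$, $v\in W$, contains more than $\ln^3n$ points has negligible probability, and by the Cauchy--Schwarz inequality its contribution to (\ref{moments}) is negligible. Outside this event, each subfamily arises from at most $C(\ln n)^{3j}$ tuples.

All members of the subfamily are marked, and there is a further marked point whose projection is within $6\ell$ of $v_1$. These properties are determined by the disjoint balls $S(v_l,9\ell)$, so the comparison applies with $A=9$. After scaling to intensity measure $\Lambda$, the further point is within distance $C(\ln n)^{2/m}\le k^3$ of $v_1$. By part (a), the mean number of such subfamilies of size $i$ is at most $C\ex^{-\sqrt k}\nu_{n,k}^i$, up to a negligible error. Since $(\ln n)^{3j}\ex^{-\sqrt k}\to0$, (\ref{moments}) follows.

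By Lemma \ref{tail}(ii), $\nu_{n,k}\to\infty$ for $k=\lceil\sqrt{\ln n}\,\rceil$. So if $\nu_{n,k}\to\nu<\infty$, then (\ref{moments}) applies, and the factorial moments of $N$ converge to $\nu^j$. The method of moments, as in Proposition 1 of \cite{GHW}, gives (\ref{poisson}). If $\nu_{n,k}\to\infty$, apply (\ref{moments}) for $j=1,2$ with $\max\{k,\lceil\sqrt{\ln n}\,\rceil\}$ in place of $k$. Chebyshev's inequality then gives $\PROB(\Delta_n<k)\to0$. For any sequence $k(n)$, every subsequence has a further subsequence of one of these two kinds. This proves (\ref{unif}).

Finally, the definition of $k_n$ and Lemma \ref{tail}(iii) imply
\[
n^{d/m}q_{k_n}\ge\Big(\frac{q_{k_n}}{q_{k_n+1}}\Big)^{1/2}\to\infty,\qquad
n^{d/m}q_{k_n+2}\le\Big(\frac{q_{k_n+2}}{q_{k_n+1}}\Big)^{1/2}\to0 .
\]
So (\ref{two}) follows from (\ref{unif}), as it does for independent variables in Anderson \cite{An}. The asymptotic formula for $k_n$ follows from (\ref{logq}).
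\qed

\pf{Proof of Corollary \ref{poly}}
Map a point $z=(z',z_{d+1})$ of the closed unit ball, other than the north pole, to
\[
x=(v_x,t_x):=\frac{\big(z',\sqrt{1-\|z\|^2}\,\big)}{1-z_{d+1}}\in\HH .
\]
Then $1+\|x\|^2=2/(1-z_{d+1})$. The map $z\mapsto(v_x,\|x\|^2)$ is projective, with Jacobian proportional to $(1-z_{d+1})^{-d-2}$. It follows that the image points form a sample from $f\Lambda$, with $f$ as stated. For $a=0$ this is the usual stereographic projection.

The projective map carries $\Pi_n$ to a combinatorially equivalent polytope. The cell of $x$ consists of those $w$ for which $(2w,-1)$ is in the normal cone of this polytope at $(v_x,\|x\|^2)$. If the cell is bounded and has interior points, these vectors generate the whole normal cone. In that case $z$ is a vertex of $\Pi_n$, and the number of edges at $z$ is the degree of $x$. Conversely, a vertex $z$ has such a cell if every supporting hyperplane at $z$ leaves the north pole strictly on the side of $\Pi_n$.

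Write $\Delta_n(r)$ for the maximum degree in the window $\{v:\|v\|\le r\}$, and fix $L>1$. By the localization in the previous proof, $\Delta_n^*\ge\Delta_n(2L)$ with probability tending to one. Let $U$ be the spherical cap around the north pole that corresponds to $\|v\|>L$. Then $-U$ corresponds to $\|v\|<1/L$. The polytope $\Pi_n$ converges to the ball almost surely. Hence, with probability tending to one, each vertex $z$ with $z/\|z\|\notin U$ has at most $\Delta_n(2L)$ edges, and each vertex with $z/\|z\|\in-U$ has at most $\Delta_n(2/L)$ edges. Since $\Pi_n$ and $-\Pi_n$ have the same law,
\[
-{\rm o}(1)\le\PROB(\Delta_n(2L)<k)-\PROB(\Delta_n^*<k)\le\PROB(\Delta_n(2/L)\ge k)+{\rm o}(1).
\]
The function $f(v,0)^{d/m}$ is a multiple of $(1+\|v\|^2)^{-d}$ and thus integrable. Along a subsequence on which $\nu_{n,k}$ converges in $[0,\infty]$, apply (\ref{unif}) to both windows and let $L\to\infty$. This gives (\ref{unif}) for $\Delta_n^*$, and (\ref{two}) follows as before.
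\qed

\section{Discussion on the bound (\ref{pairbound})}\label{sec5}

Under the overlap condition of \cite{GHW}, a second large nearest neighbor ball costs an additional factor $n^{-c}$. For $a>0$, Theorem \ref{general}(a) gives the same gain, since $k_n\ln k_n$ is of order $\ln n$. For the classical Delaunay graph there is no such gain. We show that, for $a=0$ and large $k$,
\begin{equation}\label{lower}
\PROB(E_k\mid D\ge k)\ge c^k,
\end{equation}
which is $n^{-{\rm o}(1)}$ at $k=k_n$.

Let $e$ be a unit vector, $R:=k^{1/d}$ and $\theta:=ck^{-1/(d-1)}$ with small $c$. In the slab $R\le\la y,e\ra\le(1+\theta^2)R$, place $k$ cylinders of radius $\theta R$. Their axes are parallel to $e$, at least $4\theta R$ apart, and within $R/10$ of the line $\R e$. With probability at least $(ck^{-b})^k$, each cylinder contains exactly one point of $\eta$, the ball $S(2Re,R/10)$ contains exactly one point $x'$, and $S(0,5R)$ contains no other points.

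On this event, let $y$ be the point in one of the cylinders. Consider the two balls that touch the hyperplane $y+e^\perp$ at $y$ and have $0$ and $x'$, respectively, on their boundary. They lie on opposite sides of the hyperplane, and their radii are at most $R$. The point $y'$ in any other cylinder is outside both balls, because
\[
\|y'-y\|^2\ge4\theta^2R^2>2R\,|\la y'-y,e\ra| .
\]
So all $k$ points are neighbors of both $0$ and $x'$, and (\ref{lower}) follows from the upper bound in (\ref{bcr}).

In this example a single sheet of points serves two vertices, one on each side. This is the situation of type (T4). Counting points in shells loses factors $\ex^{Ck}$ and therefore cannot exclude it. Case 3 of the proof uses instead that the second vertex needs empty space behind the sheet, where the process is still Poisson after conditioning on the first cell.

Two questions are not addressed here. The integer $k_n$ is defined through the numbers $q_k$, and a closed formula for it in dimension $d\ge3$ would require much finer asymptotics than (\ref{bcr}). Also, Theorem \ref{main} keeps the window away from the boundary of the support of $\mu$, where cells can be unbounded and the localization used above fails.

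\end{document}
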